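\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{unlabeledthm}{Theorem}
\newtheorem{question}{Question}

\def\PP{\mathbb{P}}
\def\Sm{\mathfrak{S}}
\def\Des{\operatorname{Des}}
\def\Sol{\operatorname{Sol}}
\def\eps{\varepsilon}

\title{\bf Chromatic symmetric functions of hypergraphs with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chromatic symmetric function $X_H$ is positive in the fundamental quasisymmetric functions when $H$ is a graph (Stanley) or a hypertree with edges of prime size (Taylor). We prove a common generalization that allows large edges to lie on cycles. It covers all hypertrees, every graph together with any disjoint hyperedges of which at most one has odd size, and every graph whose edges have been enlarged by even numbers of new vertices. The proof partitions the proper colorings into sets whose generating functions are single fundamental quasisymmetric functions. We also prove converses. For example, if the edges of $H$ have at most three vertices, then $H$ and all its subhypergraphs are $F$-positive exactly when no cycle contains two triples.
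\end{abstract}

\section{Introduction}\label{sec:intro}

Stanley associated a symmetric function to every graph in \cite{stanley95}, and extended the construction to hypergraphs in \cite{stanley98}. A \emph{hypergraph} is a pair $H=(V,E)$, where $V$ is a finite set and $E$ is a set of subsets of $V$, called \emph{edges}, each with at least two elements. A \emph{coloring} of $V$ is a map $\chi:V\to\PP=\{1,2,\ldots\}$, and it is \emph{proper} if it is constant on no edge. Writing $PC(H)$ for the set of proper colorings, the \emph{chromatic symmetric function} of $H$ is
$$X_H=\sum_{\chi\in PC(H)}\ \prod_{v\in V}x_{\chi(v)}.$$

Let $n=|V|$. Being symmetric, $X_H$ has a unique expansion in the \emph{fundamental quasisymmetric functions}
$$F_S=\sum_{\substack{i_1\le \cdots\le i_n\\ i_j<i_{j+1}\text{ for }j\in S}}x_{i_1}\cdots x_{i_n},\qquad S\subseteq[n-1].$$
We call $X_H$, or $H$ itself, \emph{$F$-positive} if no coefficient in this expansion is negative. Stanley \cite{stanley95} showed that all graphs are $F$-positive. Hypergraphs need not be, and two triples with two common vertices already give a counterexample \cite{taylor}.

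A \emph{cycle} of length $m\ge2$ in $H$ is a sequence $v_1,e_1,\ldots,v_m,e_m,v_{m+1}=v_1$, with distinct vertices $v_1,\ldots,v_m$ and distinct edges $e_1,\ldots,e_m$, such that $v_i,v_{i+1}\in e_i$ for all $i$. A hypergraph without cycles is a \emph{hyperforest}, and a connected hyperforest is a \emph{hypertree}. Taylor \cite{taylor} proved that a hypertree is $F$-positive if all its edges have prime size, expressed its $F$-coefficients through a descent statistic on permutations, and conjectured that positivity holds without primality. Pawlowski \cite{pawlowski} proved Schur-positivity, which is stronger, for hyperforests whose edges can be split into two families of pairwise disjoint edges. None of these results allows an edge with more than two vertices to lie on a cycle.

Our subject is what happens when large edges do lie on cycles. The answer depends on parity, so we call an edge \emph{even} or \emph{odd} according to its size. A vertex is \emph{shared} if it lies in at least two edges, and a \emph{link} is an even edge with at most two shared vertices. In particular every edge of size two is a link. Let $G_H$ be the graph on $V$ in which two vertices are adjacent when some edge of $H$ contains both. The \emph{blocks} of $H$ are the hypergraphs induced on the vertex sets of the blocks of $G_H$, that is, of its maximal connected subgraphs without a cut vertex. Each edge of $H$ belongs to exactly one block. When we speak of the links of a block, only the edges of that block are taken into account.

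Let $\Sm_V$ be the set of bijections $V\to[n]$. The main result is the following, proved as Theorem \ref{thm:main} in Section \ref{sec:Fpos}.

\begin{unlabeledthm}
Suppose that in every block of $H$ at most one edge is odd, and the edges that are not links of the block are pairwise disjoint. Then $X_H$ is $F$-positive. More precisely, $PC(H)$ has a partition with one part for each $\pi\in\Sm_V$, the generating function of that part being a single $F_{\Des_H(\pi)}$, so that
$$X_H=\sum_{\pi\in\Sm_V}F_{\Des_H(\pi)}.$$
\end{unlabeledthm}

Graphs satisfy the hypothesis because all their edges are links. Hypertrees satisfy it because each block has at most one edge, so the theorem includes the statement conjectured by Taylor. Its main content, however, concerns hypergraphs with cycles. By Corollary \ref{cor:families}, it applies to
\begin{enumerate}[(a)]
\item every hypergraph in which no cycle contains two edges of size at least three;
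\item every graph together with any number of pairwise disjoint hyperedges on the same vertices, at most one of them odd;
\item every loopless multigraph in which each edge has been enlarged by an even number of new vertices of its own.
\end{enumerate}
When each block has at most one edge that is not a link, as in (a) and (c), we give a direct rule for $\Des_H(\pi)$. In the remaining cases these sets are constructed recursively.

For a large class of hypergraphs the theorem has a converse. A \emph{subhypergraph} of $H$ is a hypergraph $(V',E')$ with $V'\subseteq V$ and $E'\subseteq E$. The following is Theorem \ref{thm:char}.

\begin{unlabeledthm}
Suppose that every even edge of $H$ is a link and that no two edges have more than two vertices in common. Then all subhypergraphs of $H$ are $F$-positive if and only if no cycle of $H$ contains two odd edges.
\end{unlabeledthm}

This applies to all hypergraphs with edges of size at most three, and to all multigraphs with arbitrarily enlarged edges. We also show that the bound of one odd edge in (b) is best possible, and that the disjointness hypothesis in the main theorem cannot simply be deleted.

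Section \ref{sec:singleedge} partitions the nonconstant colorings of a single edge of any size and records a special property of even edges. Section \ref{sec:Fpos} proves the main theorem. Its key step is a positivity theorem for the \emph{difference} of two sets of strict $P$-partitions, which is strong enough to support an induction. The rule for $\Des_H$ is given in Section \ref{sec:comb}, the converses are in Section \ref{sec:converse}, and Section \ref{sec:end} describes what remains open.

\section{The single edge case}\label{sec:singleedge}

We use the notation of \cite{taylor}. For $\pi\in\Sm_V$ and $S\subseteq[n-1]$, let $A(\pi,S)$ be the set of colorings with
\begin{align}\label{eq:cell}
\chi(\pi^{-1}(1))\le\chi(\pi^{-1}(2))\le\cdots\le\chi(\pi^{-1}(n)),
\end{align}
where the $i$th inequality is required to be strict for $i\in S$. We call such a set a \emph{cell} on $V$. Its generating function is $F_S$. Borrowing the term used by Breuer and Klivans \cite{scheduling}, we call a set of colorings \emph{partitionable} if it is a disjoint union of cells. The empty set is partitionable.

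Each $\pi\in\Sm_V$ is itself a coloring, and it lies in $A(\sigma,S)$ exactly when $\sigma=\pi$. Since $\pi$ is always proper, a partition of $PC(H)$ into cells contains exactly one cell $A(\pi,S)$ for each $\pi$. To prove the main theorem it therefore suffices to show that $PC(H)$ is partitionable.

A \emph{system} on $V$ is a set $\Sigma$ of weak and strict inequalities between the colors of pairs of distinct vertices. We write $\Sol(\Sigma)$ for the set of colorings that satisfy it. To a system we attach a directed graph on $V$, with one arc for each inequality:
$$\chi(x)\le\chi(y)\ \text{ gives the arc }\ x\to y,\qquad\qquad \chi(x)<\chi(y)\ \text{ gives the arc }\ y\to x.$$
The system is \emph{acyclic} if this graph has no directed cycle. We identify a cell with the system \eqref{eq:cell} that defines it, whose arcs form an oriented path.

The next lemma is a form of the fundamental theorem of $(P,\omega)$-partitions \cite{stanley72,gessel}. As usual, $\Des(\sigma)=\{i:\sigma(i)>\sigma(i+1)\}$.

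\begin{lemma}\label{lem:fund}
If $\omega\in\Sm_V$ satisfies $\omega(x)<\omega(y)$ for every arc $x\to y$ of $\Sigma$, then
$$\Sol(\Sigma)=\biguplus_{\pi\in\Sm_V\cap\Sol(\Sigma)}A(\pi,\Des(\omega\pi^{-1})).$$
In particular, the solution set of an acyclic system is partitionable.
\end{lemma}

\begin{proof}
Given $\chi$, sort the vertices lexicographically by the pairs $(\chi(x),\omega(x))$, and let $\pi(x)$ be the position of $x$. The colorings that produce a given $\pi$ form the cell $A(\pi,\Des(\omega\pi^{-1}))$. If $\omega(x)<\omega(y)$, then $\chi(x)\le\chi(y)$ holds exactly when $\pi(x)<\pi(y)$. An inequality with arc $x\to y$ is either $\chi(x)\le\chi(y)$ or its negation. Hence $\chi$ satisfies $\Sigma$ if and only if $\pi$ does.
\end{proof}

Now let $e$ be an edge, with its vertices listed as $v_1,\ldots,v_k$. For a sign vector $\eps\in\{1,-1\}^{k-1}$, define one more sign by
\begin{align}\label{eq:twist}
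\eps_k=(-1)^k\eps_1,
\end{align}
and let $\Sigma_\eps$ consist of the following inequalities, for $1\le i\le k-1$:
$$\eps_i\bigl(\chi(v_{i+1})-\chi(v_i)\bigr)\ \begin{cases}\ >0&\text{if }\eps_i=\eps_{i+1},\\ \ \ge0&\text{if }\eps_i\ne\eps_{i+1}.\end{cases}$$
The arcs of $\Sigma_\eps$ form an orientation of the path $v_1v_2\cdots v_k$. Checking the four possibilities for $(\eps_i,\eps_{i+1})$ shows that the $i$th arc is
\begin{align}\label{eq:arcs}
v_i\to v_{i+1}\ \text{ if }\eps_{i+1}=-1,\qquad\qquad v_{i+1}\to v_i\ \text{ if }\eps_{i+1}=1.
\end{align}

\begin{thm}\label{thm:edge}
The set of nonconstant colorings of $e$ is the disjoint union of the sets $\Sol(\Sigma_\eps)$. In particular, it is partitionable.
\end{thm}

\begin{proof}
Put $d_i=\chi(v_{i+1})-\chi(v_i)$. The $i$th inequality of $\Sigma_\eps$ says that $\eps_i$ is the sign of $d_i$ if $d_i\ne0$, and that $\eps_i=-\eps_{i+1}$ if $d_i=0$. If all $d_i$ vanish, these conditions force $\eps_k=(-1)^{k-1}\eps_1$, contrary to \eqref{eq:twist}. If some $d_j\ne0$, then the conditions and \eqref{eq:twist} determine in turn
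$$\eps_j,\ \eps_{j-1},\ \ldots,\ \eps_1,\ \eps_k,\ \eps_{k-1},\ \ldots,\ \eps_{j+1},$$
each condition being used exactly once. So a nonconstant coloring satisfies exactly one $\Sigma_\eps$. These systems are acyclic, and Lemma \ref{lem:fund} gives the last assertion.
\end{proof}

For prime $k$, Taylor obtained a different partition from the standardization of Gessel and Reutenauer \cite{gesselreutenauer}. He found a partition for $k=4$ by computer, and raised the problem for general $k$. Comparing each sign with its cyclic successor is an idea from the theory of cube orientations: up to reversing some coordinates, the rule above is the pseudo unique sink orientation constructed by Bosshard and G\"artner \cite{puso}. We have chosen the signs so that even edges have the following property.

\begin{lemma}\label{lem:even}
Let $k$ be even. If the arcs of $\Sigma_\eps$ form a directed path, from $y$ to $x$ say, then $\chi(x)<\chi(y)$ for every $\chi\in\Sol(\Sigma_\eps)$.
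\end{lemma}

\begin{proof}
By \eqref{eq:arcs} we have $\eps_2=\cdots=\eps_k$, and by \eqref{eq:twist} we have $\eps_1=\eps_k$. Thus all inequalities of $\Sigma_\eps$ are strict, and colors strictly decrease along every arc.
\end{proof}

\begin{corollary}\label{cor:half}
Let $u,w$ be distinct vertices of an even edge $e$. The set of nonconstant colorings of $e$ with $\chi(u)\le\chi(w)$ is partitionable.
\end{corollary}

\begin{proof}
List $e$ with $v_1=u$ and $v_k=w$, and add the inequality $\chi(u)\le\chi(w)$ to each $\Sigma_\eps$. The new arc $u\to w$ closes a directed cycle only if $\Sigma_\eps$ is a directed path from $w$ to $u$. In that case the new inequality already follows from $\Sigma_\eps$ by Lemma \ref{lem:even}, and we leave it out. Now apply Theorem \ref{thm:edge} and Lemma \ref{lem:fund}.
\end{proof}

\section{Proof of F-positivity}\label{sec:Fpos}

We will build partitions by extending cells from a subset $T\subseteq V$ to all of $V$. A \emph{passage} of a system, relative to $T$, is a directed walk with at least one arc that starts and ends in $T$ and has all its intermediate vertices outside $T$.

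\begin{lemma}\label{lem:extend}
Let $A$ be a cell on $T\subseteq V$, and let $\Sigma$ be a system on $V$ with no directed cycle inside $V\setminus T$. Suppose that whenever $\Sigma$ has a passage from $y$ to $x$, every $\chi\in A$ satisfies $\chi(x)<\chi(y)$. Then $\{\chi\in\Sol(\Sigma):\chi|_T\in A\}$ is partitionable.
\end{lemma}

\begin{proof}
Write $A=A(\pi,S)$, and cut the word $\pi^{-1}(1)\,\pi^{-1}(2)\cdots$ after each position in $S$, obtaining runs $R_1,\ldots,R_m$. Order $T$ according to the word $R_m\cdots R_2R_1$. Every arc of $A$ goes forward in this order.

The coloring that gives color $i$ to the vertices of $R_i$ belongs to $A$. So if there is a passage from $y$ to $x$, then the run containing $y$ has a larger index than the run containing $x$, and the passage also goes forward. A directed cycle of $A\cup\Sigma$ would meet $T$, and would therefore break up into arcs of $A$ and passages. This is impossible, so Lemma \ref{lem:fund} applies to $A\cup\Sigma$.
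\end{proof}

A \emph{cone} on $V$ is a set of colorings that is empty or is defined by strict inequalities alone. A nonempty cone has the form
$$C(P)=\{\chi:\chi(x)<\chi(y)\text{ whenever }x<_Py\}$$
for a poset $P$ on $V$, and $C(P')\subseteq C(P)$ holds exactly when every relation of $P$ is a relation of $P'$. For a set $M$ of edges, let $N(M)$ be the set of colorings that are constant on no member of $M$. The vertex set will be clear from the context.

The following notation is used in the next two proofs. Given an antichain $e$ of $P$, put $T=V\setminus e$ and $C_0=C(P|_T)$, and let
$$D=\{x\in T:x<_Pw\text{ for some }w\in e\},\qquad U=\{y\in T:w<_Py\text{ for some }w\in e\}.$$
Let $\Lambda$ be the system of all inequalities $\chi(x)<\chi(y)$ such that $x<_Py$ and exactly one of $x,y$ lies in $e$. Then $\chi\in C(P)$ if and only if $\chi|_T\in C_0$ and $\chi$ satisfies $\Lambda$. Each arc of $\Lambda$ leads from $U$ into $e$ or from $e$ into $D$. We note two consequences.
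\begin{enumerate}[(P1)]
\item A passage of $\Lambda$ has the form $y\to w\to x$ with $x<_Pw<_Py$. Hence $\chi(x)<\chi(y)$ for all $\chi\in C_0$.
\item If $B$ is a cell on $e$, then $\Lambda\cup B$ has no directed cycle inside $e$, and each of its passages leads from $U$ to $D$.
\end{enumerate}

\begin{thm}\label{thm:monotone}
Let $M$ be a set of pairwise disjoint even edges on $V$, and let $C'\subseteq C$ be cones on $V$. Then $N(M)\cap(C\setminus C')$ is partitionable.
\end{thm}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial.

\medskip\noindent\emph{Reduction to one weak inequality.}
We may assume that $C=C(P)$ is nonempty. If $L$ is a total order extending $P$, then $C(L)$ is a cell contained in $N(M)\cap C$. So the case $C'=\emptyset$ follows from the case $C'=C(L)$, and we may also assume that $C'=C(P')$ is nonempty.

Suppose that $P\ne P'$, and fix an order-preserving bijection $\lambda:P'\to[n]$. Among the pairs with $v<_{P'}u$ and $v\not<_Pu$, choose one that maximizes $\lambda(u)-\lambda(v)$. By maximality,
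\begin{align}\label{eq:critical}
x<_Pv\ \Longrightarrow\ x<_Pu,\qquad\qquad u<_Py\ \Longrightarrow\ v<_Py.
\end{align}
(These are the \emph{critical pairs} of dimension theory \cite{trotter}.) Hence adding the single relation $v<u$ to $P$ gives a poset $P^+$ contained in $P'$, and
$$C(P)\setminus C(P^+)=\{\chi\in C(P):\chi(u)\le\chi(v)\}.$$
Repeating this step until we reach $P'$ splits $C\setminus C'$ into disjoint sets of this form. In such a set, each inequality $\chi(u)<\chi(y)$ coming from $P$ is redundant, since $\chi(u)\le\chi(v)<\chi(y)$ by \eqref{eq:critical}. Deleting all relations $u<_Py$ leaves a poset in which $u$ is maximal. It is therefore enough to prove that
$$Y=\{\chi\in N(M)\cap C(P):\chi(u)\le\chi(v)\}$$
is partitionable whenever $u$ is a maximal element of a poset $P$ and $v\ne u$.

A member of $M$ that contains two comparable elements can be discarded without changing $Y$, so we assume that all members of $M$ are antichains. Suppose first that $u$ lies in no member of $M$, and put $T=V\setminus\{u\}$. By induction, $N(M)\cap C(P|_T)$ has a partition into cells on $T$. The remaining conditions defining $Y$ are inequalities whose arcs all leave $u$. They have no passages, so Lemma \ref{lem:extend} applies to each cell and $Y$ is partitionable.

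\medskip\noindent\emph{Removing the edge that contains $u$.}
Now suppose that $u\in e\in M$, and use the notation $T,C_0,D,U,\Lambda$ introduced above. Since $u$ is maximal, no arc of $\Lambda$ enters $u$. Together with (P1), this gives a third observation.
\begin{enumerate}[(P1)]\setcounter{enumi}{2}
\item If we add to $\Lambda$ any inequalities whose arcs leave $u$, we create no new passage and no directed cycle inside $e$. So Lemma \ref{lem:extend} applies to the enlarged system and any cell $A\subseteq C_0$.
\end{enumerate}

Define cones $C_0\supseteq C_1\supseteq C_2$ on $T$ as follows. If $v\in T$, let
\begin{align*}
C_1&=\{\chi\in C_0:\chi(x)<\chi(y)\text{ for all }x\in D\text{ and }y\in U\cup\{v\}\},\\
C_2&=\{\chi\in C_1:\chi(v)<\chi(y)\text{ for all }y\in U\}.
\end{align*}
If $v\in e$, define $C_1$ in the same way with $U$ in place of $U\cup\{v\}$, and let $C_2=\emptyset$.

By induction, $N(M\setminus\{e\})\cap C_0$ has a partition into cells, each of which lies in one of the three sets $C_0\setminus C_1$, $C_2$ and $C_1\setminus C_2$. Fix one of these cells $A$. It suffices to partition the set $Y_A=\{\chi\in Y:\chi|_T\in A\}$, which is described by the conditions
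$$\chi|_T\in A,\qquad \chi\in\Sol(\Lambda),\qquad \chi(u)\le\chi(v),\qquad \chi|_e\text{ is not constant}.$$

\smallskip\noindent\emph{Case 1: $A\subseteq C_0\setminus C_1$.}
If $\chi$ satisfied the first three conditions and were constant on $e$, then $\chi|_T$ would lie in $C_1$. So the fourth condition is redundant, and $Y_A$ is partitionable by (P3).

\smallskip\noindent\emph{Case 2: $A\subseteq C_2$.}
Here $v\in T$. By Theorem \ref{thm:edge}, we may split the nonconstant colorings of $e$ into cells $B$. For each $B$, consider the system $\Lambda\cup B\cup\{\chi(u)\le\chi(v)\}$. It has no directed cycle inside $e$, and each of its passages leads from some $y\in U$ to some $x\in D\cup\{v\}$. Since $A\subseteq C_2$, we have $\chi(x)<\chi(y)$ throughout $A$, and Lemma \ref{lem:extend} applies.

\smallskip\noindent\emph{Case 3: $A\subseteq C_1\setminus C_2$.}
We first find a vertex $w\in e\setminus\{u\}$ such that
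\begin{align}\label{eq:w}
\chi(w)\le\chi(v)\quad\text{whenever }\chi|_T\in A\text{ and }\chi\in\Sol(\Lambda).
\end{align}
If $v\in e$, take $w=v$. Otherwise write $A=A(\pi,S)$. The coloring $\pi$ lies in $C_1\setminus C_2$, so $\pi(y)\le\pi(v)$ for some $y\in U$, and then $\chi(y)\le\chi(v)$ throughout $A$. Any $w\in e$ with $w<_Py$ satisfies \eqref{eq:w}, and $w\ne u$ because $u$ is maximal.

Now split $Y_A$ into two parts. In the part where $\chi(w)<\chi(u)$, the restriction $\chi|_e$ is automatically nonconstant. The arc of this inequality is $u\to w$, so this part is partitionable by (P3).

In the part where $\chi(u)\le\chi(w)$, the condition $\chi(u)\le\chi(v)$ is redundant by \eqref{eq:w}. Since $e$ is even, Corollary \ref{cor:half} splits the nonconstant colorings of $e$ with $\chi(u)\le\chi(w)$ into cells $B$. By (P2) and the inclusion $A\subseteq C_1$, Lemma \ref{lem:extend} applies to $A$ and each system $\Lambda\cup B$.
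\end{proof}

If we ask only for a single cone, one odd edge can be admitted.

\begin{corollary}\label{cor:oneodd}
Let $M$ be a set of pairwise disjoint edges on $V$, at most one of them odd, and let $C$ be a cone on $V$. Then $N(M)\cap C$ is partitionable.
\end{corollary}

\begin{proof}
We may assume that $C=C(P)$ and that every member of $M$ is an antichain. If all members are even, use Theorem \ref{thm:monotone} with $C'=\emptyset$. Otherwise let $e$ be the odd member, take $T,C_0,D,U,\Lambda$ as before, and put
$$C_1=\{\chi\in C_0:\chi(x)<\chi(y)\text{ for all }x\in D\text{ and }y\in U\}.$$
By Theorem \ref{thm:monotone}, $N(M\setminus\{e\})\cap C_0$ has a partition into cells $A$ on $T$, each contained in $C_0\setminus C_1$ or in $C_1$.

If $A\subseteq C_0\setminus C_1$, then no solution of $\Lambda$ with $\chi|_T\in A$ is constant on $e$, and by (P1) we may apply Lemma \ref{lem:extend} to $\Lambda$. If $A\subseteq C_1$, split the nonconstant colorings of $e$ into cells $B$ by Theorem \ref{thm:edge}. By (P2) we may apply Lemma \ref{lem:extend} to each $\Lambda\cup B$.
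\end{proof}

It remains to attach the links and to join the blocks.

\begin{thm}\label{thm:main}
Suppose that in every block of $H=(V,E)$ at most one edge is odd, and the edges that are not links of the block are pairwise disjoint. Then there are sets $\Des_H(\pi)\subseteq[n-1]$ such that
\begin{align}\label{eq:main}
PC(H)=\biguplus_{\pi\in\Sm_V}A(\pi,\Des_H(\pi)),\qquad\text{and hence}\qquad X_H=\sum_{\pi\in\Sm_V}F_{\Des_H(\pi)}.
\end{align}
\end{thm}

\begin{proof}
We must show that $PC(H)$ is partitionable. If $A_1$ and $A_2$ are cells on vertex sets with at most one common element, then their arcs together form an oriented forest. So by Lemma \ref{lem:fund}, the colorings that restrict into both $A_1$ and $A_2$ form a partitionable set. The blocks of $H$ can be ordered so that each meets the union of the earlier ones in at most one vertex. We may therefore assume that $H$ is a single block.

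Let $M$ be the set of edges that are not links. List each link as $v_1,\ldots,v_k$ in such a way that its \emph{interior} vertices $v_2,\ldots,v_{k-1}$ lie in no other edge. Let $T$ be the set of vertices that are not interior to any link. It contains every member of $M$. Choose a sign vector $\eps$ for each link, and let $\Sigma$ be the union of the corresponding systems $\Sigma_\eps$. By Theorem \ref{thm:edge}, $PC(H)$ is the disjoint union, over all such choices, of the sets
\begin{align}\label{eq:piece}
\{\chi\in\Sol(\Sigma):\chi|_T\in N(M)\}.
\end{align}

Fix $\Sigma$. It has no directed cycle inside $V\setminus T$, and each of its passages runs through a single link from one end to the other. Let $C$ be the cone on $T$ defined by requiring $\chi(x)<\chi(y)$ whenever there is a passage from $y$ to $x$. By Lemma \ref{lem:even}, every solution of $\Sigma$ restricts to an element of $C$. We may thus replace $N(M)$ by $N(M)\cap C$ in \eqref{eq:piece}. Corollary \ref{cor:oneodd} partitions $N(M)\cap C$ into cells, and Lemma \ref{lem:extend} applies to $\Sigma$ and each of them.
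\end{proof}

The next lemma converts conditions on cycles into conditions on blocks.

\begin{lemma}\label{lem:cycle}
Let $E'\subseteq E$ contain every edge that has at least four shared vertices. If some block of $H$ contains two edges of $E'$, then so does some cycle of $H$.
\end{lemma}

\begin{proof}
A block with two edges has at least three vertices, so the corresponding block of $G_H$ is $2$-connected. By Menger's theorem, there are distinct $e,f\in E'$ and two vertex-disjoint paths in $G_H$ from $e$ to $f$, where paths of length zero are allowed. Choose $e$, $f$ and the paths so that the total length is as small as possible. For each step of each path, select an edge of $H$ that contains it.

By minimality, each path meets $e$ only in its first vertex and $f$ only in its last, so neither $e$ nor $f$ is selected. Also no edge is selected twice on the same path, since that would give a shortcut. An edge $g$ selected on both paths would have four shared vertices. It would then belong to $E'$ and be joined to $e$ by a shorter pair of paths. So the selected edges are distinct, and together with $e$ and $f$ they form a cycle.
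\end{proof}

\begin{corollary}\label{cor:families}
The hypergraphs of types \textup{(a)}, \textup{(b)} and \textup{(c)} in Section \ref{sec:intro} satisfy \eqref{eq:main}.
\end{corollary}

\begin{proof}
For (a), Lemma \ref{lem:cycle} shows that each block has at most one edge of size at least three. For (b), the edges of the graph are links and the remaining edges are pairwise disjoint. For (c), every edge is a link. In each case Theorem \ref{thm:main} applies.
\end{proof}

\section{Combinatorial interpretation}\label{sec:comb}

Throughout this section, suppose that each block of $H$ has at most one edge that is not a link of the block. We call such an edge \emph{exceptional}. The recursion of Theorem \ref{thm:monotone} is then unnecessary, and $\Des_H(\pi)$ can be read directly from $\pi$.

Fix a total order on $V$ and a listing $v_1,\ldots,v_k$ of each edge. For a link, choose the listing so that the interior vertices lie in no other edge of its block. Given $\pi\in\Sm_V$, proceed as follows.
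\begin{enumerate}
\item On each edge, let $\eps_i$ be the sign of $\pi(v_{i+1})-\pi(v_i)$ for $i<k$, put $\eps_k=(-1)^k\eps_1$, and draw the arcs \eqref{eq:arcs}.
\item Erase the arcs of an exceptional edge if two of its vertices are joined by a directed path made of arcs from links of the same block.
\item Repeatedly delete the least vertex with no incoming arc, and let $\omega_\pi(x)$ be the time at which $x$ is deleted.
\end{enumerate}

\begin{thm}\label{thm:explicit}
This procedure deletes every vertex, and \eqref{eq:main} holds with $\Des_H(\pi)=\Des(\omega_\pi\pi^{-1})$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:edge}, a proper coloring $\chi$ satisfies exactly one system $\Sigma_\eps$ on each edge. Let $\Sigma(\chi)$ be the union of these systems, omitting those of the exceptional edges that are erased by the rule in step 2. The arcs of $\Sigma(\pi)$ are precisely those left after step 2.

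Fix $\chi$ and put $\Sigma=\Sigma(\chi)$. Within one block, consider a directed cycle of link arcs, or a directed path of link arcs joining two vertices of the exceptional edge. It traverses each link that it uses from one end to the other. By Lemma \ref{lem:even}, every solution of $\Sigma$ strictly decreases across each of these links. Since $\chi$ is a solution, there is no such cycle. Moreover, no solution of $\Sigma$ is constant on an erased edge.

It follows that every $\chi'\in\Sol(\Sigma)$ is proper. It has the same sign vectors as $\chi$ on the links, hence the same erased edges, and it has the same sign vectors on the other exceptional edges. Thus $\Sigma(\chi')=\Sigma$. So $PC(H)$ is the disjoint union of the solution sets of the distinct systems $\Sigma(\chi)$.

A directed cycle of $\Sigma$ would lie in one block, and by the above it would use an arc of the exceptional edge $f$. Since the arcs of $f$ form an oriented path, the cycle would also contain a directed path of link arcs between two distinct vertices of $f$. But then $f$ would have been erased. Hence $\Sigma$ is acyclic. Step 3 therefore produces an order that increases along all arcs and depends only on $\Sigma$, and Lemma \ref{lem:fund} completes the proof.
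\end{proof}

For example, let $H$ consist of the link listed as $1,2,3,4$ and the exceptional edge listed as $1,5,4$. These two edges form a cycle. Let $\pi^{-1}$ be the word $2\,1\,5\,4\,3$. The signs $\eps_1,\ldots,\eps_k$ are $(-,+,-,-)$ on the link and $(+,+,-)$ on the triple, so the arcs are
$$1\leftarrow2\to3\to4\qquad\text{and}\qquad1\leftarrow5\to4.$$
Nothing is erased, and the vertices are deleted in the order $2,3,5,1,4$. Thus $\omega_\pi\pi^{-1}=1\,4\,3\,5\,2$ and $\Des_H(\pi)=\{2,4\}$. The corresponding cell is
$$\chi(2)\le\chi(1)<\chi(5)\le\chi(4)<\chi(3).$$

In step 3, any order that increases along the arcs and depends only on $\Sigma(\pi)$ would serve equally well. For a hypertree this gives a rule in the style of \cite{taylor}. The paths $v_1v_2\cdots v_k$ then form a tree on $V$, whose edges we number once and for all. Say that $x$ precedes $y$ if the lowest-numbered edge on the path from $x$ to $y$ is directed toward $y$. Deleting the lowest-numbered edge of the tree and using induction shows that this is a total order. With this choice, $i\in\Des_H(\pi)$ exactly when the lowest-numbered edge between $\pi^{-1}(i)$ and $\pi^{-1}(i+1)$ is directed toward $\pi^{-1}(i)$.

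\section{Cycles with two odd edges}\label{sec:converse}

All our negative results come from two coefficients. Let $a(H)$ be the coefficient of $F_{[n-1]}$ in $X_H$, and for $n\ge2$ let $b(H)$ be the coefficient of $F_{\{2,\ldots,n-1\}}$. Each of these two sets is the descent set of exactly one standard Young tableau with $n$ boxes. By the $F$-expansion of the Schur functions \cite[Theorem 7.19.7]{EC2}, $a(H)$ and $b(H)$ are therefore the coefficients in $X_H$ of $s_{(1^n)}$ and $s_{(2,1^{n-2})}$.

Stanley's power sum expansion \cite{stanley98} states that
$$X_H=\sum_{J\subseteq E}(-1)^{|J|}p_{\lambda(J)},$$
where the parts of $\lambda(J)$ are the sizes of the connected components of $(V,J)$. Let $c(J)$ be the number of these components. The symmetric group characters indexed by $(1^n)$ and $(2,1^{n-2})$ are the sign, and the sign times one less than the number of fixed points. Hence
\begin{align}\label{eq:ab}
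a(H)=\sum_{J\subseteq E}(-1)^{|J|+n-c(J)},\qquad\qquad b(H)=\sum_{v\in V}a(H-v)-a(H),
\end{align}
where $H-v$ is obtained by deleting $v$ and all edges that contain it. In particular, $a$ is multiplicative over connected components. If $(V,J)$ is a hyperforest, then $n-c(J)=\sum_{e\in J}(|e|-1)$, so
\begin{align}\label{eq:forest}
a(H)=\prod_{e\in E}\bigl(1+(-1)^{|e|}\bigr)\qquad\text{when $H$ is a hyperforest.}
\end{align}

A \emph{hypercycle} consists of the edges of a cycle $v_1,e_1,\ldots,v_m,e_m,v_1$ and the vertices in them, where each $v_i$ lies in exactly two edges and every other vertex lies in exactly one. For the chromatic polynomials of hypercycles, see \cite{walter}.

\begin{thm}\label{thm:hypercycle}
A hypercycle is $F$-positive if and only if it has at most one odd edge.
\end{thm}

\begin{proof}
The even edges of a hypercycle are links, so the condition is sufficient by Theorem \ref{thm:main}. Suppose that there are $j\ge2$ odd edges. Every proper subset $J$ of $E$ is a hyperforest, while $n-c(E)=\sum_{e\in E}(|e|-1)-1$. So \eqref{eq:ab} gives
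$$a(H)=\prod_{e\in E}\bigl(1+(-1)^{|e|}\bigr)-2(-1)^{j}=-2(-1)^j.$$
If $j$ is even, this is negative. If $j$ is odd, then $j\ge3$ and $a(H)=2$. Each $H-v$ is then a hyperforest that still has an odd edge, so $a(H-v)=0$ by \eqref{eq:forest}. Therefore $b(H)=-2$.
\end{proof}

\begin{corollary}\label{cor:matching}
Let $M$ be a set of pairwise disjoint edges on $V$. The hypergraph $(V,M\cup G)$ is $F$-positive for every graph $(V,G)$ if and only if at most one member of $M$ is odd.
\end{corollary}

\begin{proof}
Sufficiency is part (b) of Corollary \ref{cor:families}. Suppose that $e,f\in M$ are distinct and odd. Let $G$ consist of two disjoint pairs that each join $e$ to $f$, together with one pair inside every other member of $M$. Those other members then impose no further condition. So $(V,M\cup G)$ has the same proper colorings as a disjoint union of a hypercycle with two odd edges, $|M|-2$ edges of size two, and isolated vertices. Its coefficient $a$ is $-2\cdot2^{|M|-2}$.
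\end{proof}

\begin{thm}\label{thm:char}
Suppose that every even edge of $H$ is a link and that no two edges have more than two vertices in common. Then all subhypergraphs of $H$ are $F$-positive if and only if no cycle of $H$ contains two odd edges.
\end{thm}

\begin{proof}
By hypothesis, every edge with at least three shared vertices is odd. Suppose that no cycle contains two odd edges. By Lemma \ref{lem:cycle}, each block has at most one odd edge, and all its other edges are links. So $H$ is $F$-positive by Theorem \ref{thm:main}. The same assumptions hold for every subhypergraph.

Conversely, let $v_1,e_1,\ldots,v_m,e_m,v_1$ be a shortest cycle that contains two odd edges. By Theorem \ref{thm:hypercycle}, it is enough to show that its edges form a hypercycle. For $m=2$ this holds because $|e_1\cap e_2|\le2$. Let $m\ge3$. Up to a cyclic shift of the indices, there are two ways in which it could fail.

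First, suppose that $v_j\in e_1$ for some $j$ with $3\le j\le m$. Then $e_1$ has three shared vertices and is odd. The edges $e_1,\ldots,e_{j-1}$ form a cycle, and so do the edges $e_1,e_j,\ldots,e_m$. Both cycles have length less than $m$, and one of them contains a second odd edge. This contradicts minimality.

Second, suppose that a vertex other than $v_1,\ldots,v_m$ lies in both $e_1$ and $e_j$, where $j\ne1$. Then $e_1$ and $e_j$ each have three shared vertices and are odd. They lie together on two cycles through that vertex, of lengths $j$ and $m-j+2$. Since $m+2<2m$, one of these has length less than $m$, again a contradiction.
\end{proof}

In particular, suppose that $H$ is $3$-uniform, or that all its edges are odd and any two have at most one common vertex. Then the subhypergraphs of $H$ are all $F$-positive exactly when $H$ is a hyperforest. Even edges behave quite differently, as family (c) shows.

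Excluding odd edges is not enough on its own. Pilakkat, Rani and Rajendran \cite{marked} made the same observation for a related positivity problem. For an example in our setting, take six edges of size six such that any two have exactly one common vertex and no three have any. A set $J$ of $j\ge1$ of these edges is connected and covers $6j-\binom j2$ vertices, so $n-c(J)=6j-\binom j2-1$. By \eqref{eq:ab},
$$a(H)=1+6+15-20-15+6+1=-6.$$
Thus the disjointness hypothesis cannot be deleted from Theorem \ref{thm:main}.

\section{Suggestions for future work}\label{sec:end}

Although some restriction on the intersections of large edges is necessary, disjointness may be more than is needed. We have not been able to settle the following natural extension of Theorem \ref{thm:main}.

\begin{question}\label{q:forest}
Suppose that in every block of $H$ at most one edge is odd, and the edges that are not links of the block form a hyperforest. Must $X_H$ be $F$-positive?
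\end{question}

A positive answer would cover the hypergraphs in which all edges are even and every cycle contains an edge of size two. Dohmen \cite{dohmen} proved that the chromatic polynomials of these hypergraphs have coefficients of alternating sign, which implies the necessary condition $a(H)\ge0$. The arguments of Section \ref{sec:Fpos} use disjointness when an edge is removed together with all its vertices. In the proof of Theorem \ref{thm:monotone} we have no control over which edge contains the vertex $u$, so we cannot arrange for it to be a leaf of a hyperforest.

It would also be desirable to have a direct description of the sets $\Des_H(\pi)$ in the full generality of Theorem \ref{thm:main}. The first case not covered by Theorem \ref{thm:explicit} is a graph together with two disjoint even hyperedges.

\end{document}
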